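\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal W}
\newcommand{\gl}{(\Gamma,\Lambda)}

\begin{document}

\title[The Euler form and reduced words]{The Euler form, admissible sequences, and reduced powers of Coxeter elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Kleiner and Pelley that all powers of a Coxeter element in the Weyl group of a connected quiver are reduced precisely when the group is infinite. The proof also covers Speyer's extension to irreducible Coxeter groups. It rests on one identity, read off from the Euler form: if the word of a (+)-admissible sequence is not reduced, then a segment of the word turns one coordinate function into the negative of a coordinate function. The same identity yields the Kleiner--Pelley characterization, by reduced words, of the shortest sequences annihilating preprojective modules.
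\end{abstract}

\maketitle

\section*{Introduction}

Take a finite connected quiver without oriented cycles, pick a sink, reverse the arrows at that sink, and repeat. The list $S$ of the vertices picked is a (+)-admissible sequence in the sense of Bernstein, Gelfand, and Ponomarev~\cite{bgp}. It determines a product $w(S)$ of simple reflections in the Weyl group $\W$ and a product $F(S)$ of reflection functors, and the modules sent to zero by some $F(S)$ are called preprojective. Building on work of Kleiner and Tyler~\cite{kt}, Kleiner and Pelley showed that a preprojective module has an essentially unique shortest annihilating sequence, and that the sequences arising in this way are exactly those for which $w(S)$ is reduced~\cite[Theorems 3.4 and 4.6]{kp}. From this they deduced that $\W$ is infinite if and only if all powers of a given Coxeter element are reduced~\cite[Theorem 4.8]{kp}, which sharpened results of Howlett~\cite{h} and of Fomin and Zelevinsky~\cite{fz} for these groups. Their argument goes through canonical forms of sequences, principal sequences, and the Auslander--Reiten quiver.

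The theorem on Coxeter elements has since been proved for all irreducible Coxeter groups in several ways. Speyer~\cite{sp} uses a skew-symmetric form to show that an admissible sequence of least length with a given Demazure product is reduced. He then constructs arbitrarily long sequences of this kind and, by counting multiplicities, makes any given sequence a prefix of one of them up to commutations. H.~Eriksson and K.~Eriksson~\cite{ee} reduce the problem to the list of affine Coxeter graphs, check these with the automaton of small roots, and finish with a convergence theorem for games on graphs. Marquis~\cite{m} derives the theorem from a description of straight elements, obtained from the CAT(0) geometry of the Davis complex.

The proof given here looks directly at a place where a word fails to be reduced. At such a place there are vertices $x,y$ and a segment $g$ of the word that sends the simple root $e_y$ to $-e_x$. The Euler form converts this equation into the identity
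\[
(gv)_x=-v_y\qquad\text{for every vector }v.
\]
Thus $g$ changes the sign of every root with nonzero $y$-coordinate. Only finitely many roots can have their sign changed by one group element, and connectedness of the graph then forces $\W$ to be finite. This is the whole argument (Proposition~\ref{key} and Theorem~\ref{main}). It treats all irreducible Coxeter groups at once and quotes only the textbook facts on signs of roots collected in Theorem~\ref{roots}. It needs no modules, Demazure products, ordering of admissible sequences, or classification of graphs.

The closest earlier proof is Speyer's, and the idea of carrying a bilinear form along an admissible sequence is taken from it. His form is, up to sign, the skew-symmetrization of the Euler form. The gain comes from keeping the Euler form itself, because pairing with the simple root of a sink is then a coordinate function. The two properties of the Euler form that we need are known, see Reading and Speyer~\cite[\S3]{rs}, and the finiteness criterion in the last step is due to Deodhar~\cite[Proposition 4.2]{d}. We prove these in full, in a few lines each. Our contribution is the observation that the displayed identity joins them into a proof.

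Section 1 fixes the notation, Section 2 establishes the identity, and Section 3 proves the theorem on Coxeter elements. Section 4, on which the earlier sections do not depend, recovers the theorems of~\cite{kp} on shortest annihilating sequences (Proposition~\ref{unique} and Theorem~\ref{modules}). Beyond the identity, it requires only the basic properties of reflection functors.

\section{Preliminaries}

Our terminology is that of~\cite{bgp,kp}. Let $A=(a_{xy})$ be a real symmetric $n\times n$ matrix of one of the following two kinds.
\begin{itemize}
\item[(i)] A symmetric generalized Cartan matrix: $a_{xx}=2$, and $a_{xy}$ is a nonpositive integer for $x\ne y$.
\item[(ii)] The matrix $a_{xy}=-2\cos(\pi/m_{xy})$, where $(m_{xy})$ is a Coxeter matrix and $\pi/\infty=0$.
\end{itemize}
The graph $\Gamma$ has vertices $1,\dots,n$, and distinct vertices $x,y$ are {\it adjacent} if $a_{xy}<0$. Adjacent vertices are joined by $-a_{xy}$ edges in case (i) and by one edge in case (ii). We always assume that $A$ is indecomposable, that is, that $\Gamma$ is connected.

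Write $v_x$ for the $x$-coordinate of $v\in\mathbb R^n$ in the standard basis $e_1,\dots,e_n$. The {\it simple reflection} $\sigma_x$ is given by $\sigma_xe_y=e_y-a_{xy}e_x$. It alters only the $x$-coordinate of a vector, and
\begin{equation}\label{refl}
(\sigma_xv)_x=-v_x-\sum_{y\ne x}a_{xy}v_y.
\end{equation}
Let $\W\subset GL(\mathbb R^n)$ be generated by the simple reflections. In case (i) it is the Weyl group studied in~\cite{kp}. In case (ii) it is an arbitrary irreducible Coxeter group of finite rank in its faithful geometric representation~\cite[\S\S5.3, 5.4]{hum}. The {\it length} $\ell(w)$ is the least number of simple reflections with product $w$, and a word in the simple reflections is {\it reduced} if its number of letters is the length of its product. A {\it Coxeter element} is a product of all the simple reflections, each taken once.

The {\it roots} are the vectors $we_x$ with $w\in\W$. A root $\beta$ is {\it positive}, $\beta>0$, if all its coordinates are nonnegative, and {\it negative}, $\beta<0$, if $-\beta>0$. The following facts are in~\cite[\S1.3, \S3.7, and Lemma 3.11]{kac} for case (i) and in~\cite[\S\S5.4, 5.6]{hum} for case (ii).

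\begin{thm}\label{roots}
\begin{itemize}
\item[(a)] Every root is positive or negative.
\item[(b)] The only roots whose sign is changed by $\sigma_x$ are $\pm e_x$. Consequently, each $w\in\W$ changes the sign of only finitely many roots.
\item[(c)] $\ell(w\sigma_x)=\ell(w)+1$ if $we_x>0$, and $\ell(w\sigma_x)=\ell(w)-1$ if $we_x<0$.
\end{itemize}
\end{thm}

By an {\it orientation} $\Lambda$ of $\Gamma$ we mean one without oriented cycles. A vertex $x$ is a {\it sink} if all arrows at $x$ point to $x$, and a {\it source} if they all point away from $x$. Reversing the arrows at a sink $x$ gives an orientation $\sigma_x\Lambda$ in which $x$ is a source.

\begin{defn}
A possibly empty sequence of vertices $S=x_1,\dots,x_s$ is {\it (+)-admissible} on $\gl$ if $x_i$ is a sink of $\Lambda_i$ for each $i$, where $\Lambda_1=\Lambda$ and $\Lambda_{i+1}=\sigma_{x_i}\Lambda_i$. Its {\it word} is $w(S)=\sigma_{x_s}\cdots\sigma_{x_1}$, and $\Lambda^S$ stands for $\Lambda_{s+1}$.
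\end{defn}

\section{The Euler form along a (+)-admissible sequence}

In this section $S=x_1,\dots,x_s$ is (+)-admissible on $\gl$.

\begin{defn}
For $1\le i\le j\le s$, put $\beta_{ij}=\sigma_{x_i}\cdots\sigma_{x_{j-1}}e_{x_j}$, so that $\beta_{jj}=e_{x_j}$. The index $j$ is {\it good} if $\beta_{ij}>0$ for all $i\le j$, and {\it bad} otherwise.
\end{defn}

\begin{rmk}\label{good}
The word $w(S)$ is reduced if and only if every index is good. To see this, we may replace $w(S)$ by the reversed word $\sigma_{x_1}\cdots\sigma_{x_s}$. If that word is reduced, so are its segments, and all $\beta_{ij}$ are positive by Theorem~\ref{roots}(c). Conversely, if all $\beta_{1j}$ are positive, then by the same statement each letter increases the length.
\end{rmk}

The {\it Euler form} of an orientation $\Lambda$ is the bilinear form
\[
\langle u,v\rangle_\Lambda=\sum_x u_xv_x+\sum_{x\to y}a_{xy}u_xv_y
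\]
on $\mathbb R^n$. The second sum has one term for each ordered pair $(x,y)$ such that $\Lambda$ has an arrow from $x$ to $y$.

\begin{prop}\label{euler}
If $x$ is a sink of $\Lambda$, then for all $u,v\in\mathbb R^n$:
\begin{itemize}
\item[(a)] $\langle e_x,v\rangle_\Lambda=v_x$.
\item[(b)] $\langle\sigma_xu,\sigma_xv\rangle_\Lambda=\langle u,v\rangle_{\sigma_x\Lambda}$.
\end{itemize}
\end{prop}

\begin{proof}
(a) No arrow starts at $x$, so the second sum vanishes.

(b) The terms that involve no $x$-coordinate are the same for $\Lambda$ and $\sigma_x\Lambda$; call their sum $r(u,v)$. Since $x$ is a sink of $\Lambda$ and a source of $\sigma_x\Lambda$, and $A$ is symmetric, \eqref{refl} gives
\[
\langle u,v\rangle_\Lambda=r(u,v)-(\sigma_xu)_x\,v_x,\qquad
\langle u,v\rangle_{\sigma_x\Lambda}=r(u,v)-u_x\,(\sigma_xv)_x.
\]
Substituting $\sigma_xu,\sigma_xv$ for $u,v$ leaves $r$ unchanged and turns the first right-hand side into the second.
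\end{proof}

Both main theorems come from the next statement.

\begin{prop}\label{key}
If $j$ is a bad index of $S$, then for some $i<j$ the element $g=\sigma_{x_i}\cdots\sigma_{x_{j-1}}$ satisfies
\begin{equation}\label{identity}
(gv)_{x_i}=-v_{x_j}\qquad\text{for all }v\in\mathbb R^n.
\end{equation}
In particular, $g$ changes the sign of every root with nonzero $x_j$-coordinate.
\end{prop}

\begin{proof}
Take the largest $i$ with $\beta_{ij}<0$. Then $i<j$, and $\sigma_{x_i}$ sends the positive root $\beta_{i+1,j}$ to the negative root $\beta_{ij}$. By Theorem~\ref{roots}(b), $ge_{x_j}=\beta_{ij}=-e_{x_i}$. Now use Proposition~\ref{euler}(a) at the sink $x_j$ of $\Lambda_j$, then Proposition~\ref{euler}(b) at $x_{j-1},\dots,x_i$, and finally Proposition~\ref{euler}(a) at the sink $x_i$ of $\Lambda_i$:
\[
v_{x_j}=\langle e_{x_j},v\rangle_{\Lambda_j}
=\langle ge_{x_j},gv\rangle_{\Lambda_i}
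=-\langle e_{x_i},gv\rangle_{\Lambda_i}
=-(gv)_{x_i}.
\]
The last assertion holds because, by Theorem~\ref{roots}(a), the sign of a root is the sign of any of its nonzero coordinates.
\end{proof}

\begin{ex}
On the quiver $1\leftarrow2$ of type $A_2$, the sequence $1,2,1,2$ has the bad index $j=4$. Here $i=1$, and $g=\sigma_1\sigma_2\sigma_1$ sends $(v_1,v_2)$ to $(-v_2,-v_1)$.
\end{ex}

\section{Reduced words in an infinite group}

In case (i) the following theorem is~\cite[Corollary 4.7(a) and Theorem 4.8]{kp}. In case (ii) it is the main result of~\cite{sp}.

\begin{thm}\label{main}
For any Coxeter element $c=\sigma_{z_n}\cdots\sigma_{z_1}$ of $\W$, these conditions are equivalent.
\begin{itemize}
\item[(a)] $\W$ is infinite.
\item[(b)] For every orientation $\Lambda$, every (+)-admissible sequence on $\gl$ has a reduced word.
\item[(c)] $\ell(c^m)=|m|n$ for all $m\in\mathbb Z$.
\end{itemize}
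\end{thm}

\begin{proof}
(a)$\implies$(b) Let $\Phi_x$ be the set of roots with nonzero $x$-coordinate. If (b) fails, then some (+)-admissible sequence has a bad index by Remark~\ref{good}. By Proposition~\ref{key} and Theorem~\ref{roots}(b), one of the sets $\Phi_x$ is finite.

Let $x,y$ be any adjacent vertices and let $\beta\in\Phi_y\setminus\Phi_x$. In the sum $(\sigma_x\beta)_x=-\sum_{z\ne x}a_{xz}\beta_z$, the nonzero terms have the same sign and the term with $z=y$ is nonzero. Hence $\sigma_x\beta\in\Phi_x$, which shows that
\[
\Phi_y\subset\Phi_x\cup\sigma_x\Phi_x .
\]
So finiteness of $\Phi_x$ passes to adjacent vertices and, $\Gamma$ being connected, to all vertices. The set of roots is therefore finite. It contains a basis, so $\W$ permutes it faithfully and is finite.

(b)$\implies$(c) Direct every edge between $z_p$ and $z_q$ with $p<q$ toward $z_p$. The sequence $z_1,\dots,z_n$ is then (+)-admissible, and it restores the orientation because it reverses each arrow twice. For $m\ge0$, its $m$-fold repetition is thus a (+)-admissible sequence with word $c^m$. By (b), $\ell(c^{-m})=\ell(c^m)=mn$.

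(c)$\implies$(a) The length function is unbounded.
\end{proof}

\section{Shortest sequences annihilating preprojective modules}

From now on $A$ is of kind (i), $\Lambda$ is a fixed orientation, and $k$ is any field. A {\it module} is a finite-dimensional module over the path algebra of the quiver at hand, viewed as a representation of the quiver over $k$. We write $\dim X\in\mathbb Z^n$ for the dimension vector of $X$, and $L_x$ for the simple module at $x$. Let $\mathfrak S$ be the set of (+)-admissible sequences on $\gl$.

For a sink (respectively, source) $x$, the reflection functor $F_x^+$ (respectively, $F_x^-$) takes values in the modules over the quiver with the arrows at $x$ reversed. It is additive and leaves the vector spaces at all vertices other than $x$ unchanged. We use the following form of~\cite[Theorem 1.1]{bgp}.

\begin{thm}\label{functors}
Let $x$ be a sink and let $X$ be indecomposable. If $X\cong L_x$, then $F_x^+X=0$. Otherwise $F_x^+X$ is indecomposable, $\dim F_x^+X=\sigma_x(\dim X)$, and $F_x^-F_x^+X\cong X$. The same holds for a source, with $+$ and $-$ interchanged.
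\end{thm}

For $S=x_1,\dots,x_s$ in $\mathfrak S$, put $F(S)=F^+_{x_s}\cdots F^+_{x_1}$. Write $S\sim T$ if $T$ is obtained from $S$ by repeatedly interchanging consecutive terms that are distinct and not adjacent. Such interchanges preserve (+)-admissibility, the orientation $\Lambda^S$, the element $w(S)$, and the functor $F(S)$; see~\cite[proof of Lemma 1.2]{bgp}. Write $S\preccurlyeq T$ if $T$ is equivalent to a concatenation $SU$.

\begin{defn}
A sequence $S\in\mathfrak S$ {\it annihilates} a module $M$ if $F(S)M=0$, and $M$ is {\it preprojective} if such an $S$ exists. An annihilating sequence $S$ is {\it shortest} if every $T\preccurlyeq S$ that annihilates $M$ satisfies $T\sim S$.
\end{defn}

The next statement is contained in~\cite[Theorems 2.7 and 3.4]{kp} and goes back to~\cite{kt}. We prove it without canonical forms. The argument by supports in part (b) also appears, for roots, in~\cite[\S2]{k}.

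\begin{prop}\label{unique}
\begin{itemize}
\item[(a)] Any $S,T\in\mathfrak S$ can be written as $S\sim RU$ and $T\sim RV$, where $U$ and $V$ have no common vertex.
\item[(b)] Every preprojective module $M$ has a shortest annihilating sequence $S_M$, and any two such sequences are equivalent.
\end{itemize}
\end{prop}

\begin{proof}
(a) Write $S\sim RU$ and $T\sim RV$ with $R$ as long as possible. If $x\to y$ is an arrow of $\Lambda^R$, then $x$ cannot occur in $U$ or in $V$ unless $y$ has occurred earlier in the same sequence. Suppose $U$ and $V$ have a common vertex. Following arrows from it, we find a common vertex $z$ that is a sink of $\Lambda^R$. By the same observation, no vertex adjacent to $z$ precedes the first $z$ in either sequence. Hence $z$ can be moved to the front of both, contrary to the choice of $R$.

(b) An annihilating sequence with the fewest terms is shortest. If $S$ and $T$ are both shortest, write them as in (a). The module $F(R)M$ is annihilated by $U$, so it vanishes at each vertex not in $U$. Likewise it vanishes at each vertex not in $V$. Thus $F(R)M=0$, whence $S\sim R\sim T$.
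\end{proof}

Let $S=x_1,\dots,x_s$ be in $\mathfrak S$. Say that an indecomposable module $X$ {\it dies at} $j$ if $F^+_{x_{j-1}}\cdots F^+_{x_1}X\cong L_{x_j}$. By Theorem~\ref{functors}, $S$ annihilates $X$ if and only if $X$ dies at some index, and this index is unique.

\begin{prop}\label{dies}
\begin{itemize}
\item[(a)] Up to isomorphism, exactly one indecomposable module dies at each good index of $S$, and none dies at a bad index.
\item[(b)] If $S$ has a bad index, then $S$ is equivalent to a sequence whose last index is bad.
\end{itemize}
\end{prop}

\begin{proof}
(a) Fix $j$, and put $X_i=F^-_{x_i}\cdots F^-_{x_{j-1}}L_{x_j}$ for $i\le j$. If $X$ dies at $j$, then Theorem~\ref{functors} gives $X\cong X_1$ and $\beta_{ij}=\dim F^+_{x_{i-1}}\cdots F^+_{x_1}X>0$ for all $i\le j$. So $X$ is unique and $j$ is good.

Conversely, let $j$ be good. We show by descending induction on $i$ that $X_i$ is indecomposable with dimension vector $\beta_{ij}$. This is clear for $i=j$. If it holds for $i+1$, then $X_{i+1}\not\cong L_{x_i}$ because $\sigma_{x_i}\beta_{i+1,j}=\beta_{ij}>0$. Theorem~\ref{functors} now gives the claim for $i$, together with $F^+_{x_i}X_i\cong X_{i+1}$. Hence $X_1$ dies at $j$.

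(b) Among all sequences equivalent to $S$ and all their bad indices, choose a sequence $x_1,\dots,x_s$ and a bad index $j$ with $j$ as large as possible. Take $i$ and $g$ from Proposition~\ref{key}. Suppose $j<s$, and put $x=x_j$ and $y=x_{j+1}$. If $y=x$, then $\beta_{j,j+1}=-e_x<0$. If $y$ is adjacent to $x$, then $\sigma_xe_y$ is a positive root with nonzero $x$-coordinate, so $\beta_{i,j+1}=g\sigma_xe_y<0$. In the remaining case we interchange the two terms, and the new sequence has $\beta_{i,j+1}=g\sigma_ye_x=ge_x<0$. Each case produces the bad index $j+1$, a contradiction.
\end{proof}

The device in part (b), moving an offending letter to the end of the word, has a counterpart in~\cite[\S3]{sp}. We can now prove~\cite[Theorem 4.6]{kp}.

\begin{thm}\label{modules}
These conditions on a sequence $S=x_1,\dots,x_s$ in $\mathfrak S$ are equivalent.
\begin{itemize}
\item[(a)] $S\sim S_M$ for some preprojective module $M$.
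\item[(b)] $w(S)$ is reduced.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\implies$(b) Suppose $w(S)$ is not reduced. By Remark~\ref{good} and Proposition~\ref{dies}(b), we may assume that the index $s$ is bad. By Proposition~\ref{dies}(a), every indecomposable summand of $M$ dies at an earlier index. So $x_1,\dots,x_{s-1}$ annihilates $M$, and $S$ is not shortest.

(b)$\implies$(a) All $s$ indices are good, so $S$ annihilates $s$ pairwise nonisomorphic indecomposable modules. Let $M$ be their direct sum. By Proposition~\ref{dies}(a), any sequence annihilating $M$ has at least $s$ terms. Hence $S$ is shortest.
\end{proof}

Theorems~\ref{main} and~\ref{modules} together give the following statement, which corresponds to~\cite[Corollary 4.7(b)]{kp}.

\begin{cor}
If $\W$ is infinite, then every $S\in\mathfrak S$ is a shortest annihilating sequence of some preprojective module.
\end{cor}

\end{document}
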